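# Stripe formation and the order of the reorientation transition in classical Heisenberg films

Claude

*Autonomous unpublished manuscript*

**Abstract**

The order of the reorientation transition in ferromagnetic films with uniaxial anisotropy and weak dipole interaction is determined without assuming a lateral structure of the magnetization. The treatment is exact in the ground state and uses mean field theory at all temperatures below the Curie point. The first order transitions known for laterally uniform states are preempted by stripes. In a monolayer the in-plane phase ends in a second order transition. For any number of layers and any distribution of anisotropies, a jump of the order parameter is at most proportional to the ratio of dipole to exchange coupling.

&nbsp;

The magnetization of an ultrathin film can turn from the film normal into the plane when the dipole interaction overcomes the uniaxial anisotropy [1]. Hucht and Usadel [2] found this transition to be of first order in a monolayer, and of first or second order in thicker films, depending on the distribution of anisotropies. This classification is supported by quantum [3] and classical [4, 5] mean field calculations, all with a uniform magnetization in each layer. For the ground state of a monolayer, however, one-dimensional trial states and continuum calculations give a continuous transition into stripes [6–9]. Such stripes have also been studied by coarse-grained mean field theory [10] and by simulations [10, 11], while other simulations show a first order transition [12]. Rigorous work has dealt with discrete spins [13, 14].

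In this paper we minimize over all magnetization patterns, for any number of layers $L$ and any temperature $T<T_C$. We use the Hamiltonian of [2] on a simple cubic lattice,

$$\mathcal H=-\frac J2\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j-\sum_iK_{\lambda_i}(s_i^z)^2+\frac D2\sum_{i\ne j}\left[\frac{\mathbf s_i\cdot\mathbf s_j}{r_{ij}^3}-\frac{3(\mathbf s_i\cdot\mathbf r_{ij})(\mathbf s_j\cdot\mathbf r_{ij})}{r_{ij}^5}\right],\tag{1}$$

with unit spins, layer index $\lambda=1\ldots L$ and $J=k_B=1$. At $T=0$ a state is a spin configuration, written $\mathbf m_i=\mathbf s_i$, and $F$ is its exact energy per unit area. At $T>0$ a state is a set of magnetizations $\mathbf m_i$, and $F$ is the mean field free energy per unit area. It consists of the pair terms of (1) with $\mathbf s_i$ replaced by $\mathbf m_i$, and of the terms

$$\Phi_K(\mathbf m)=\sup_{\mathbf h}\Big\{\mathbf h\cdot\mathbf m-T\ln\oint d\mathbf s\,e^{(\mathbf h\cdot\mathbf s+K(s^z)^2)/T}\Big\}.$$

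States are periodic with arbitrary period. We write $f=\inf F$, $\langle\cdot\rangle$ for the lateral average, and $\|\cdot\|$ for the corresponding norm. The best laterally uniform in-plane states, the in-plane ferromagnets, have $F=F_\parallel$.

For $D=K_\lambda=0$ and $T<T_C=\frac13(4+2\cos\frac{\pi}{L+1})$, the layer magnetizations $a_\lambda>0$ solve

$$a_\lambda=\coth y_\lambda-1/y_\lambda,\qquad Ty_\lambda=h_\lambda=4a_\lambda+a_{\lambda-1}+a_{\lambda+1},\qquad a_0=a_{L+1}=0 .$$

Let $q_\lambda=1-3a_\lambda/y_\lambda$, with $a_\lambda=q_\lambda=1$ at $T=0$. We define

$$S=\sum_\lambda a_\lambda,\qquad\sigma=\sum_\lambda a_\lambda^2,\qquad k_0=\frac{\pi DS^2}{\sigma},\qquad\bar{\mathbf m}=\frac1\sigma\sum_\lambda a_\lambda\mathbf m_\lambda=(\mathbf p,z).$$

Here $\mathbf p$ is the in-plane part of $\bar{\mathbf m}$, and $\langle z^2\rangle$ is the order parameter. The dipole sums between layers at distance $j$ are $\Theta_0=9.0336$ and $\Theta_j=-2\pi\sum_{\mathbf G\in2\pi\mathbb Z^2}|\mathbf G|e^{-|\mathbf G||j|}$ for $j\neq0$, so that $\Theta_1=-0.3275$ [4]. We put

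$$\tilde K_\lambda=K_\lambda q_\lambda,\quad\tilde D_\lambda=\tfrac34Da_\lambda\sum_{\lambda'}\Theta_{\lambda-\lambda'}a_{\lambda'},\quad b_\lambda=\tilde K_\lambda-\tilde D_\lambda,\quad B_\lambda=\sum_{\lambda'\le\lambda}b_{\lambda'} .$$

As in [4], minimizing over uniform states with a fixed direction of $\bar{\mathbf m}$ gives an angle dependent free energy. Its exact quadratic coefficient is $\alpha=B_L+O(D^2)$. For $\alpha=O(D^2)$ it reads

$$F_\parallel-\alpha z^2-\Gamma z^4+O(D^3z^4),\tag{2}$$

where $\Gamma=O(D^2)$ is given in (9) below. Uniform states thus have a first order transition when $\Gamma>0$.

The question is whether this transition survives when all states compete. Let $\omega(\mathbf k)=4-2\cos k_x-2\cos k_y$. For $L=1$ let $\epsilon_0=-k_0^2+O(D^3)$ be the minimum of

$$\epsilon(\mathbf k)=\omega(\mathbf k)-D\sum_{\mathbf r\ne0}\frac{1-\cos\mathbf k\cdot\mathbf r}{r^3},\tag{3}$$

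and for $L\ge2$ let $\epsilon_0=-k_0^2$. The answer is expressed through

$$\tau=\frac{2\alpha/\sigma-\epsilon_0}{k_0^2},\qquad\gamma=\frac{2\Gamma}{\sigma k_0^2}.$$

**Theorem.** Fix $L\ge1$, $0\le T<T_C$ and any $\kappa>0$. Let $|K_\lambda|\le\kappa D$ and let $D$ be sufficiently small. With $\delta=0$ for $L=1$, and $\delta=C_1D$ for $L\ge2$ with a suitable constant $C_1$, the following holds.

(a) If $\tau\le-\delta$, every state other than the in-plane ferromagnets has $F>F_\parallel$. If $\tau>\delta$, then $f<F_\parallel$.

(b) If $-\delta\le\tau\le1$, then $\gamma<0.32$. Every state with $F\le F_\parallel$ has $\langle z^2\rangle\le C(\tau+\delta)$, and

$$cD^2(\tau-\delta)_+^2\le F_\parallel-f\le CD^2(\tau+\delta)^2 .$$

(c) If $D\to0$ and $\tau\to0^+$ with $\delta/\tau\to0$, then all states with $F-f=o(D^2\tau^2)$ satisfy

$$F_\parallel-F\sim\frac{\sigma k_0^2\,\tau^2}{4(1-3\gamma)},\qquad\langle z^2\rangle\sim\frac{\tau}{1-3\gamma}.$$

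Seen from a random site and on the scale $1/k_0$, every limit in distribution of $z/\|z\|$ is a single plane wave $\sqrt2\cos(\mathbf k\cdot\mathbf r+\phi)$ with $|\mathbf k|=k_0$ and random direction and phase.

Throughout, $c$ and $C$ are positive constants depending only on $L,T,\kappa$. They are uniform on compact subsets of $0<T<T_C$, so temperature driven transitions are included. In the ground state the in-plane phase ends at

$$\sum_\lambda K_\lambda=\frac34D\sum_{\lambda\lambda'}\Theta_{\lambda-\lambda'}-2\sum_{\lambda<L}B_\lambda^2-\frac{\pi^2}2L^3D^2+O(D^3).$$

For $L=1$ the exact value is $K_1=\frac34\Theta_0D+\frac12\epsilon_0$. Its leading correction and the wave number $k_0$ are known from trial states [6–9]. What is new is the proof that no other pattern intervenes, and the result for $T>0$ and arbitrary $K_\lambda$. The proof shows that a quartic term cannot cause a jump as long as $\gamma$ stays below $1/3$, and that the model (1) never reaches this value.

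We start with the free energy $U$ of uniform states. Let $w_\lambda=a_\lambda a_{\lambda+1}$ and $\Xi_\lambda=a_\lambda h_\lambda$. For $D=K_\lambda=0$, completing squares in the manner of Luttinger and Tisza [15] gives

$$U=\text{const}+\frac12\sum_{\lambda<L}w_\lambda\Big|\frac{\mathbf m_\lambda}{a_\lambda}-\frac{\mathbf m_{\lambda+1}}{a_{\lambda+1}}\Big|^2+\sum_\lambda\Big[\Phi_0(|\mathbf m_\lambda|)-\frac{h_\lambda}{2a_\lambda}|\mathbf m_\lambda|^2\Big].\tag{4}$$

The last sum is absent at $T=0$. Since $\Phi_0'(a)/a=Ty/a$ increases with $a$, each bracket has a unique nondegenerate minimum at $|\mathbf m_\lambda|=a_\lambda$. Hence the $a_\lambda$ are unique and mirror symmetric, and the minima $\mathbf m_\lambda=a_\lambda\mathbf n$, $|\mathbf n|=1$, are nondegenerate up to rotations.

The remaining terms of $U$ are uniformly $O(D)$. By the implicit function theorem, for each direction $\mathbf n$ of $\bar{\mathbf m}$ there is a unique smooth minimizer $\mathbf m^*_\lambda(\mathbf n)=a_\lambda\mathbf n+O(D)$. A deviation $\xi=m-m^*(\mathbf n)$ costs at least $c|\xi|^2$. If $\bar{\mathbf m}=0$ we choose $\mathbf n$ arbitrarily. Symmetry under rotations about the normal and under $z\to-z$ gives

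$$|\bar{\mathbf m}|^2=r_0^2+O(Dz^2+|\xi|),\qquad\mathbf m_\lambda=a_\lambda\bar{\mathbf m}+\mathbf G_\lambda(\bar{\mathbf m})+O(|\xi|).\tag{5}$$

Here $r_0=1+O(D)$ is a constant, $\mathbf G_\lambda$ has Lipschitz constant $O(D)$, and $G_\lambda^z=O(D|z|)$.

Until the last step we assume $|\tau|\le\tau_0$ for an arbitrary fixed $\tau_0$, so that $\alpha$ and $B_L$ are $O(D^2)$. With $u=n^z$, the deviation $\xi$ changes $\alpha z^2+\Gamma z^4$ by $O(D^2u^2|\xi|)$, and $u^4\le C(z^4+|\xi|^2)$. Young's inequality and (2) therefore give

$$U-F_\parallel\ge-\alpha z^2-(\Gamma+CD^3)z^4+c|\xi|^2 .\tag{6}$$

To calculate $\Gamma$ at $T>0$, we write a dot for $y\,d/dy$ and define for each layer

$$1+\nu=\frac a{\dot a},\qquad\nu\mu=\frac{d\ln q}{d\ln a}-2 .$$

Up to a constant, the first order perturbation of (4) is

$$-\sum_\lambda K_\lambda q(|\mathbf m_\lambda|)\Big[\frac{(m^z_\lambda)^2}{|\mathbf m_\lambda|^2}-\frac13\Big]+\frac{3D}4\sum_{\lambda\lambda'}\Theta_{\lambda-\lambda'}\Big[m_\lambda^zm_{\lambda'}^z-\frac13\mathbf m_\lambda\cdot\mathbf m_{\lambda'}\Big].$$

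On the minima it equals $-B_L(u^2-\frac13)$. If we tilt layer $\lambda$ by an additional angle $\phi_\lambda$ and stretch it by a factor $1+\ell_\lambda$, the change of $U$ to second order is

$$\begin{aligned}&-2u\sqrt{1-u^2}\sum b_\lambda\phi_\lambda-(u^2-\tfrac13)\sum(2b_\lambda+\nu_\lambda\mu_\lambda\tilde K_\lambda)\ell_\lambda\\&+\tfrac12\sum w_\lambda\big[(\phi_\lambda-\phi_{\lambda+1})^2+(\ell_\lambda-\ell_{\lambda+1})^2\big]+\tfrac12\sum\Xi_\lambda\nu_\lambda\ell_\lambda^2 .\end{aligned}\tag{7}$$

The optimal tilts contribute $-2u^2(1-u^2)\sum_{\lambda<L}B_\lambda^2/w_\lambda$. At $T=0$ this is the only contribution, and $\Gamma=-2\sum_{\lambda<L}B_\lambda^2\le0$. It vanishes precisely at the first order points found in [2] for $L=1,2,3$.

At $T>0$ the second order term of $\Phi_K$ also contributes. It is $-K^2/2T$ times the variance of $(s^z)^2$ that remains after linear regression on $\mathbf s$. Let $X=\mathbf s\cdot\mathbf n$, with distribution proportional to $e^{yX}$. Separating the azimuthal harmonics about $\mathbf n$, this variance is

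$$\tfrac14(3u^2-1)^2V_0+2u^2(1-u^2)V_1+\tfrac18(1-u^2)^2V_2,$$

where

$$V_0=\operatorname{Var}X^2-\frac{\operatorname{Cov}(X^2,X)^2}{\operatorname{Var}X},\qquad V_1=\mathbb EX^2(1-X^2)-\frac{[\mathbb EX(1-X^2)]^2}{\mathbb E(1-X^2)},$$

and $V_2=\mathbb E(1-X^2)^2$. Integration by parts gives

$$\mathbb E(1-X^2)=\frac{2a}y,\quad\mathbb EX(1-X^2)=\frac{2q}y,\quad V_2=\frac{8q}{y^2},\quad\operatorname{Var}X=\frac ay-(a^2-q).$$

The coefficient of $u^4$ in the variance is then

$$v=\frac{35q-9a^2}{y^2}-\frac{9(a^2-q)^2}{y^2\operatorname{Var}X}-\frac{4(a^2-q^2)}{ay}.$$

With $\nu=(a^2-q)/\operatorname{Var}X$ and $dq/da=3\nu/y$ we obtain

$$R:=\nu\mu^2+\frac{ayv}{q^2}=\frac a{yq^2}\Big[14q-4ay+\frac{4q^2}{a^2-q}\Big].\tag{8}$$

Collecting the terms in $u^4$ and completing the squares in $\ell$ gives

$$2\Gamma=\sum_\lambda\frac{R_\lambda\tilde K_\lambda^2}{\Xi_\lambda}-\min_\ell\Big\{\sum_\lambda\frac{\nu_\lambda}{\Xi_\lambda}(\Xi_\lambda\ell_\lambda-\mu_\lambda\tilde K_\lambda)^2+\sum_{\lambda<L}\frac{[w_\lambda(\ell_\lambda-\ell_{\lambda+1})-2B_\lambda]^2}{w_\lambda}\Big\}.\tag{9}$$

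Next we bound the single site quantities in (9). Let $x_j=y\,i_j(y)/i_{j-1}(y)$, where $i_j$ are the modified spherical Bessel functions, and let $d_j=x_j-x_{j+1}$. The recurrence relations give

$$x_j(2j+1+x_{j+1})=y^2,\qquad\dot x_j=x_j(2-d_j)=d_{j-1}(2j-1+x_j).$$

Moreover $a=x_1/y$, $q=x_2/(3+x_2)$, $\nu=d_1/(1-d_1)$ and $\mu=1-d_2/d_1$. We abbreviate $x=x_3$, $d=d_2$ and $t=x(1-d)/d$. Then $\dot x=d(5+x)$ and $\dot d=2x(1-d)-3d-d^2$, so that

$$\dot t=\frac{t(5-t)}{x+t}-2(t-2)(x+t),\qquad t\to\tfrac52\quad(y\to0).$$

The right side is negative for $t\ge\frac52$ and positive for $0<t<2$. For $t=2+e$ with $0\le e\le2/(x+2)^2$ we have

$$(x+t)\dot t\ge6+e-e^2-4(1+e/2)^2=(1-2e)(2+e)\ge0.$$

The curve $2+2/(x+2)^2$ starts at $\frac52$ and decreases, so $t$ cannot fall below it. Hence, for all $y>0$,

$$2+\frac2{(x+2)^2}\le t<\frac52,\qquad0<d=\frac x{x+t}\le\frac x{x+2}.\tag{10}$$

We substitute $d_1=(x+d)(2-d)/(3+x+d)$ and use (10). This yields

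$$0<R=\frac{10-4t}{(x+t+1)(2-d)}\le\frac{2x}{(x+2)(x+3)}<0.203,$$

$$\nu\mu^2=\frac{d^2(2t-1-2d)^2}{(x+d)(2-d)[3-d(t+1-d)]}\le\frac{8d^2}{(x+d)(3-2d)}\le\frac{8x}{(x+3)(x+6)}<0.458,$$

$$\frac{d_1}{a^2}=1+\frac{1+d(t-1-d)}{5+x}>1,\qquad\frac x{x+3}\le q=\frac{3+x+d}{5+x}\,a^2\le\frac{3(x+2)}{2(x+5)}\,a^2 .$$

For $\Omega=R+\nu\mu^2$ and for $\nu$ we conclude that

$$\Omega<\frac23,\qquad\Omega\le\frac{15x+42}{(x+5)(x+6)}\,a^2\le\frac75a^2,\qquad\frac1\nu\le\frac1{a^2}-1 .\tag{11}$$

These bounds control $\gamma$. Put $C_0=(3\Theta_0/4\pi)^2=4.651$. When $L=1$ the minimum in (9) is zero and $\Xi=4a^2$. Therefore $\gamma=C_0R/4+O(D)$, which is below $0.24$ for small $D$. Since $R>0$, uniform states of the monolayer indeed have a first order transition at every $T>0$.

When $L\ge2$ we first note that $h_\lambda/a_\lambda$ increases with $a_\lambda$ and is at most $6$ in the layer with the largest $a_\lambda$. Thus $h_\lambda\le6a_\lambda$ in all layers, that is, $a_\lambda$ is concave in $\lambda$. Together with mirror symmetry this gives

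$$\tfrac12\le\frac{a_{\lambda+1}}{a_\lambda}\le2,\qquad\Xi_\lambda\ge3(w_{\lambda-1}+w_\lambda),\qquad\Xi_\lambda\ge5a_\lambda^2,\qquad S^2\ge2\sigma .$$

Also $0<\tilde D_\lambda\le\frac34\Theta_0Da_\lambda^2$, because $-0.33\,e^{-2\pi(j-1)}\le\Theta_j<0$ for $j\ge1$.

In (9) we use $(\Xi\ell-\mu\tilde K)^2\ge\frac12\Xi^2\ell^2-\mu^2\tilde K^2$. We distribute the terms $\frac12\nu\Xi\ell^2$ over the adjacent bonds by means of $\Xi_\lambda\ge3(w_{\lambda-1}+w_\lambda)$, and minimize each bond separately. With $\beta_\lambda=B_\lambda^2/w_\lambda$, a bond contributes

$$\frac{4\beta_\lambda}{1+\frac23(\nu_\lambda^{-1}+\nu_{\lambda+1}^{-1})}\ge\frac{6\beta_\lambda}{a_\lambda^{-2}+a_{\lambda+1}^{-2}} .$$

Further, $\tilde K_\lambda^2\le2b_\lambda^2+2\tilde D_\lambda^2$. Setting $\beta_0=\beta_L=0$, the Cauchy–Schwarz inequality gives $b_\lambda^2\le\frac13\Xi_\lambda(\beta_{\lambda-1}+\beta_\lambda)+O(D^3)$. With (11) we arrive at

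$$2\Gamma\le2\sum_\lambda\frac{\Omega_\lambda\tilde D_\lambda^2}{\Xi_\lambda}+\sum_{\lambda<L}\beta_\lambda\Big[\frac{14}{15}(a_\lambda^2+a_{\lambda+1}^2)-\frac6{a_\lambda^{-2}+a_{\lambda+1}^{-2}}\Big]+O(D^3).$$

Each bracket is negative, since $(a_\lambda^2+a_{\lambda+1}^2)(a_\lambda^{-2}+a_{\lambda+1}^{-2})\le\frac{25}4$. The first term is at most $\frac4{15}(\frac34\Theta_0D)^2\sigma$. Hence, for every $L$, $T$ and distribution of anisotropies, and for small $D$,

$$\gamma\le\frac{C_0}{15}+O(D)<0.32 .\tag{12}$$

We now turn to nonuniform states. Let $\mathbf M=\sum_\lambda\mathbf m_\lambda$, let $|k|$ also denote the Fourier multiplier, and let $\|\nabla m\|^2=\sum_{\lambda,\mathbf k}\omega|\hat{\mathbf m}_\lambda|^2$. In the Ewald sum for the dipole tensor, the only part that is not smooth at $\mathbf k=0$ comes from the transform $2\pi e^{-|k||j|}/|k|$ of $1/r$. Expanding it gives

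$$\begin{aligned}F={}&\langle U\rangle+\tfrac12\|\nabla m\|^2-\pi D\langle M^z\,|k|M^z\rangle+\pi D\sum_{\mathbf k\ne0}\frac{|\mathbf k\cdot\hat{\mathbf M}|^2}{|k|}\\&+D\sum_{\lambda\lambda'}c_{\lambda-\lambda'}\langle m_\lambda^z\operatorname{div}\mathbf m_{\lambda'}\rangle+O(D\|\nabla m\|^2).\end{aligned}\tag{13}$$

Here div is the lateral divergence formed with central differences, and $c_{-j}=-c_j$ by mirror symmetry.

We drop the fourth term, which is nonnegative, and insert (5). In the fifth term the leading part cancels because $\sum c_{\lambda-\lambda'}a_\lambda a_{\lambda'}=0$. The rest of this term, after summation by parts where needed, and the error of replacing $M^z$ by $Sz$ are bounded by

$$CD(D\|z\|+\|\xi\|)\|\nabla m\|\le CD\big(\|\nabla m\|^2+\|\xi\|^2+D^2\|z\|^2\big).\tag{14}$$

For $L\ge2$ we set $\epsilon=(1-CD)\omega-2k_0|k|$, whose minimum is $-k_0^2+O(D^3)$. For $L=1$ the dipole tensor does not couple $z$ to $\mathbf p$, and we keep the exact $\epsilon$ of (3). In that case the only error is $O(D\|\nabla\mathbf p\|^2)$. In both cases (6) and $\|\nabla m\|^2\ge\sigma\|\nabla\bar{\mathbf m}\|^2$ yield

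$$F-F_\parallel\ge\frac\sigma2\Big[(1-CD)Q-(\tau+\delta)k_0^2\langle z^2\rangle-(\gamma+CD)k_0^2\langle z^4\rangle\Big],\tag{15}$$

where

$$Q=\|\nabla\mathbf p\|^2+\langle z\,(\epsilon-\min\epsilon)z\rangle+c\|\xi\|^2 .$$

The central estimate is that, uniformly in the state and its period,

$$Q\ge\big(\tfrac13-o(1)\big)k_0^2\langle z^4\rangle\qquad(D\to0).\tag{16}$$

To prove it we write $\mathcal R$ for any quantity bounded by $o(1)(Q+k_0^2\langle z^4\rangle)$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. We define a field on the continuous plane by

$$\tilde{\mathbf m}=(\tilde{\mathbf p},\tilde z)=\sum_{\mathbf k}\chi(|k|/\Lambda)\,\hat{\bar{\mathbf m}}(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}.$$

It obeys $|\tilde{\mathbf m}|\le C$ and $|\nabla\tilde{\mathbf m}|\le C\Lambda$.

For $|k|\ge2k_0$ we have $\epsilon-\min\epsilon\ge ck^2$. The sum of $\Lambda^2\|\bar{\mathbf m}-\tilde{\mathbf m}\|^2$ over the dyadic values of $\Lambda$ between $k_0^{2/3}$ and $k_0^{1/3}$ is therefore at most $CQ$. We can thus choose one of these values such that

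$$\Lambda^2\|\bar{\mathbf m}-\tilde{\mathbf m}\|^2\le CQ/|\ln D| .$$

The function $Y=|\tilde{\mathbf m}|^2-r_0^2$ contains only wave numbers up to $4\Lambda$. Hence the lattice and continuum averages of $Y^2$ agree, as do those of $\tilde z^4$. From (5) we obtain

$$\|\nabla Y\|^2\le16\Lambda^2\|Y\|^2=\mathcal R,\qquad k_0^2\langle\tilde z^4\rangle=k_0^2\langle z^4\rangle+\mathcal R .\tag{17}$$

For $|k|\le2\Lambda$ we have $\epsilon-\min\epsilon\ge(|k|-k_0)^2-CD^{2/3}(k^2+k_0^2)$. Put $\zeta=D^{1/4}$ and split

$$(|k|-k_0)\tilde z=\varphi+\varphi',\qquad\varphi'=(|k|-k_0)\,\chi\Big(\frac{|k|-k_0}{\zeta k_0}\Big)\tilde z .$$

Since $\varphi$ has no components in the ring $\big||k|-k_0\big|\le\zeta k_0$,

$$\|\varphi\|^2+\|\nabla\tilde{\mathbf p}\|^2\le(1+o(1))\,Q.\tag{18}$$

The function $(|k|+k_0)\varphi'$ is the convolution of $\tilde z$ with a kernel of $L^1$ norm at most $C\zeta^{1/2}k_0^2$. This follows from the Carlson–Beurling inequality $\|H\|_1\le C\|\hat H\|_2^{1/2}\|\Delta\hat H\|_2^{1/2}$. Indeed, in units of $k_0$ the two norms on the right are $O(\zeta^{3/2})$ and $O(\zeta^{-1/2})$.

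We multiply $(k^2-k_0^2)\tilde z$ by the test function

$$g=\tfrac13\tilde z^3+\tfrac1{10}\tilde z^5$$

and average. By Hölder's inequality the contribution of $\varphi'$ is $\mathcal R$. With $g'=dg/d\tilde z$,

$$\begin{aligned}\langle g'|\nabla\tilde z|^2\rangle-k_0^2\langle\tilde zg\rangle&=\langle\varphi\,(|k|+k_0)g\rangle+\mathcal R\\&\ge-\|\varphi\|^2-\tfrac12\|\nabla g\|^2-\tfrac12k_0^2\|g\|^2+\mathcal R .\end{aligned}$$

Now $g'+\frac12g'^2=\psi\tilde z^2$ with $\psi=1+\tilde z^2+\frac12\tilde z^4+\frac18\tilde z^6$, so that

$$\|\varphi\|^2+\langle\psi\tilde z^2|\nabla\tilde z|^2\rangle\ge k_0^2\big\langle\tilde zg-\tfrac12g^2\big\rangle+\mathcal R .\tag{19}$$

On the right side,

$$\tilde zg-\tfrac12g^2=\tfrac13\tilde z^4+\tilde z^6\big[\tfrac1{10}-\tfrac12(\tfrac13+\tfrac1{10}\tilde z^2)^2\big]\ge\tfrac13\tilde z^4-CY^2 ,$$

because the bracket is positive for $|\tilde z|\le1.05$, and $Y\ge0.05$ elsewhere.

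On the left side we use $|\tilde z\nabla\tilde z|\le|\tilde{\mathbf p}||\nabla\tilde{\mathbf p}|+\frac12|\nabla Y|$. As $\psi(1-\tilde z^2)\le1$, we have $\psi|\tilde{\mathbf p}|^2\le1+C(D+|Y|)$. Moreover $\langle|Y||\nabla\tilde{\mathbf p}|^2\rangle\le C\Lambda\|Y\|\|\nabla\tilde{\mathbf p}\|=\mathcal R$. Thus

$$\langle\psi\tilde z^2|\nabla\tilde z|^2\rangle\le\|\nabla\tilde{\mathbf p}\|^2+\mathcal R .$$

Inserting both bounds into (19) and using (17) and (18) proves (16).

For the matching upper bound we use the sinusoidal stripes of [6]. Choose a rational $\mathbf k$ arbitrarily close to a minimum of $\epsilon$, so that $|\mathbf k|\sim k_0$. Take $m=m^*(\mathbf n)$ with $z=A\cos\mathbf k\cdot\mathbf r$, $A\le\frac12$, and with the in-plane part of $\mathbf n$ along a fixed direction perpendicular to $\mathbf k$. Then

$$|\mathbf p|=r_0-(\tfrac12+O(D))z^2+O(z^4),\qquad\|\nabla\mathbf p\|^2=k_0^2A^4\big(\tfrac18+o(1)+O(A^2)\big).$$

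The in-plane terms of order $z^2$ contain only the wave vectors $0$ and $\pm2\mathbf k$ and do not contribute to the fourth term of (13). That term is therefore $O(D^2A^8)$. With (2), (14) and $\langle z^4\rangle=\frac38A^4$ we find

$$f-F_\parallel\le\frac{\sigma k_0^2}2\Big[-\tfrac12(\tau-\delta)A^2+\tfrac18(1-3\gamma+o(1))A^4+CA^6\Big].\tag{20}$$

Statements (a) and (b) now follow. By (12), (15) and (16),

$$F-F_\parallel\ge c\,Q+c\,k_0^2\langle z^4\rangle-\tfrac12\sigma k_0^2(\tau+\delta)\langle z^2\rangle .\tag{21}$$

If $\tau\le-\delta$, then $F\le F_\parallel$ forces $z=\xi=0$ and $\mathbf p$ constant. The bounds in (b) follow from (21) with $\langle z^4\rangle\ge\langle z^2\rangle^2$, and from (20), which also gives $f<F_\parallel$ for $\tau>\delta$.

To remove the restriction $|\tau|\le\tau_0$, take $\tau_0$ large. For $\tau>\tau_0$ we have $\alpha>0$, and a uniform tilt lowers $F$. For $\tau<-\tau_0$ the angle dependent free energy is $F_\parallel-[\alpha+O(D^2)]u^2$. Then (6) holds with $\alpha$ replaced by $-\sigma k_0^2$ and $\Gamma$ by $0$, and the same argument applies.

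For (c) put $\rho=\langle z^2\rangle$. By (20) and (21), the states in question have $\rho\ge c\tau$, $\langle z^4\rangle\le C\rho^2$ and $Q\le Ck_0^2\tau\rho$. Filter $z/\sqrt\rho$ with $\chi(|k|/2k_0)$, measure lengths in units of $1/k_0$, and shift by a random lattice vector. The filtering error tends to zero in mean square, and all derivatives of the filtered fields have bounded fourth moments. Along a subsequence these fields therefore converge in distribution to a smooth stationary field $Z$. The bound on $Q$, uniform integrability and Fatou's lemma give

$$\Delta Z=-Z,\qquad\mathbb EZ^2=1,\qquad\mathbb EZ^4\le\liminf\langle z^4\rangle/\rho^2 .$$

Stationarity implies $\mathbb E|\nabla(Z^2)|^2=\frac43\mathbb EZ^4$. The wave vectors of $Z$ lie on the unit circle, so those of $Z^2-1$ lie in the disc of radius 2. Hence

$$\tfrac43\mathbb EZ^4\le4(\mathbb EZ^4-1),\qquad\text{that is,}\qquad\mathbb EZ^4\ge\tfrac32 .$$

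Now (15) and (16) give

$$F-F_\parallel\ge\tfrac12\sigma k_0^2\big[\tfrac12(1-3\gamma-o(1))\rho^2-(\tau+\delta)\rho\big].$$

The minimum over $\rho$ agrees asymptotically with that of (20) over $A$. This proves the two formulas in (c) and forces $\mathbb EZ^4=\frac32$.

Equality requires $\Delta(Z^2-1)=-4(Z^2-1)$, or $|\nabla Z|^2+Z^2=2$. Differentiating shows that the Hessian of $Z$ has the eigenvalue $-Z$ along $\nabla Z$. Its trace is $-Z$, so the other eigenvalue is zero and the direction of $\nabla Z$ is locally constant. By analyticity $Z$ is a plane wave, which completes the proof.

The theorem changes the classification of [2–5] for extended films. The thermal term that makes the uniform transition discontinuous is of the same order $D^2/J$ as the stiffness of the stripes, but by (12) and (16) it always loses. The in-plane phase ends at $\alpha\simeq-\frac12\sigma k_0^2$, before the uniform first order line at $\alpha\simeq-\Gamma$ is reached. For the bilayer simulated in [2], with $D=0.017$, the predicted period is $2\pi/k_0\approx59$ lattice constants, which does not fit into the $32\times32$ system used there. The simulations in [12] have $J/D=3$, far from weak coupling.

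At $T>0$ our statements concern mean field theory and do not include collective fluctuations. We have not computed how small $D$ must be, nor examined further transitions inside the stripe phase. For $L\ge2$, a jump of $\langle z^2\rangle$ of order $D/J$ is not excluded, to be compared with the jump of order one for uniform states.

**References**

[1] D. P. Pappas, K.-P. Kämper and H. Hopster, Phys. Rev. Lett. 64 (1990) 3179.

[2] A. Hucht and K. D. Usadel, J. Magn. Magn. Mater. 156 (1996) 423; cond-mat/9508131.

[3] A. Moschel and K. D. Usadel, Phys. Rev. B 51 (1995) 16111.

[4] A. Hucht and K. D. Usadel, cond-mat/9701043 and cond-mat/9809347.

[5] L. Udvardi et al., cond-mat/0103539.

[6] Y. Yafet and E. M. Gyorgy, Phys. Rev. B 38 (1988) 9145.

[7] P. Politi, Comments Cond. Matter Phys. 18 (1998) 191; cond-mat/9712207.

[8] D. Clarke, O. A. Tretiakov and O. Tchernyshyov, cond-mat/0612346; D. Clarke, arXiv:0705.2600.

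[9] S. A. Pighín, O. V. Billoni, D. A. Stariolo and S. A. Cannas, arXiv:1008.1353.

[10] S. A. Pighín, O. V. Billoni and S. A. Cannas, arXiv:1210.7486.

[11] J. P. Whitehead, A. B. MacIsaac and K. De'Bell, Phys. Rev. B 77 (2008) 174415.

[12] M. Carubelli et al., arXiv:0712.2426.

[13] A. Giuliani, J. L. Lebowitz and E. H. Lieb, arXiv:0707.3760.

[14] D. Fermi and A. Giuliani, arXiv:2203.01249.

[15] J. M. Luttinger and L. Tisza, Phys. Rev. 70 (1946) 954.
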